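\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\D}{\mathbb D}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Pc}{\mathcal P}
\newcommand{\A}{{\bar A}}
\newcommand{\geo}{_{\mathrm{geo}}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Per}{\mathrm{Perimeter}}
\newcommand{\dd}{\,\mathrm d}

\title[Entropy and attractors for all parameters]{Entropy and attractors of boundary maps associated to Fuchsian groups, for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed hyperbolic surface of genus $g\ge2$ with an $(8g-4)$-sided fundamental polygon $\Fc$ carries a multi-parameter family of Bowen--Series boundary maps. Abrams, Katok and Ugarcovici showed that the entropy of the smooth invariant measure is $\pi\,\Area(\Fc)/\Per(\Fc)$ for extremal and short-cycle parameters. We prove this formula on the whole parameter range and show that it fails everywhere outside that range. For every parameter in the range we construct an explicit global attractor with finite rectangular structure, confirming a conjecture of Katok and Ugarcovici. We also compute the entropy of any absolutely continuous invariant measure of any boundary map of a cocompact Fuchsian group. For maps that follow shortest words, the area--perimeter formula holds exactly when the polygon satisfies the extension condition.
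\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

Let $S=\G\backslash\D$ be a closed orientable surface of genus $g\ge2$ and curvature $-1$, where $\D$ is the Poincar\'e disk, and let $\Sb=\partial\D$. Adler and Flatto~\cite{AF91} work with a convex fundamental polygon $\Fc$ having $n=8g-4$ sides, which we call \emph{canonical}. Its vertices $V_i$ are numbered counterclockwise modulo $n$, and side $i$ joins $V_i$ to $V_{i+1}$. A generator $T_i\in\G$ carries side $i$ to side
\[
\sigma(i)=\begin{cases}4g-i&\text{if $i$ is odd,}\\ 2-i&\text{if $i$ is even,}\end{cases}
\]
and $T_i^{-1}=T_{\sigma(i)}$. The \emph{tiles} $\gamma\Fc$, $\gamma\in\G$, meet four at a vertex, and $\Fc$ satisfies the \emph{extension condition}: the complete geodesic containing a side meets the interior of no tile. The geodesic containing side $i$ has endpoints $P_i$ and $Q_{i+1}$, and these points occur in the counterclockwise order $P_1,Q_1,\dots,P_n,Q_n$. All arcs below run counterclockwise.

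For distinct points $\A=(A_1,\dots,A_n)$ of $\Sb$ in counterclockwise order, put
\[
f_\A(w)=T_iw,\qquad F_\A(u,w)=(T_iu,T_iw)\qquad\text{if } w\in[A_i,A_{i+1}).
\]
The second map acts on pairs $u\ne w$, that is, on oriented geodesics $uw$. We call $\A$ \emph{admissible} if $A_i\in[P_i,Q_i]$ for every $i$. The choice $A_i=P_i$ gives the Bowen--Series map~\cite{BS79,AF91}.

Abrams, Katok and Ugarcovici~\cite{AKU1} proved that the entropy of the Bowen--Series map with respect to its smooth invariant measure is $\pi\,\Area(\Fc)/\Per(\Fc)$. By~\cite{AKU1,AKU3}, which build on~\cite{KU17,AK19,A20}, the same is true if $\A$ is \emph{extremal} (each $A_i$ is $P_i$ or $Q_i$) or has \emph{short cycles} ($A_i\in(P_i,Q_i)$ and $f_\A(T_iA_i)=f_\A(T_{i-1}A_i)$ for all $i$). To our knowledge this is the widest range treated so far, although the topological entropy is known for all admissible $\A$~\cite{AKU2}. Our first result removes the restriction. We write \emph{acip} for an invariant probability measure that is absolutely continuous with respect to Lebesgue measure.

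\begin{thm}\label{thm entropy}
For every canonical polygon $\Fc$ and every admissible $\A$, the map $f_\A$ has exactly one acip $\mu_\A$. It is ergodic and equivalent to Lebesgue measure, and
\begin{equation}\label{main formula}
h_{\mu_\A}(f_\A)=\frac{\pi^2(4g-4)}{\Per(\Fc)}=\pi\cdot\frac{\Area(\Fc)}{\Per(\Fc)}.
\end{equation}
\end{thm}

The earlier proofs start from an explicit invariant domain for $F_\A$. Motivated by Zagier's reduction theory, Katok and Ugarcovici~\cite{KU17} proved that for short cycles $F_\A$ has a global attractor with \emph{finite rectangular structure}, meaning that it is bounded by non-decreasing step functions with finitely many steps. They conjectured, after the statement of their main theorem, that this holds whenever $A_i\in(P_i,Q_i)$. (For groups with cusps see~\cite{AKU4}.) Our second result proves the conjecture, with a bound on the number of steps that depends only on the genus.

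Let $\Omega\geo$ be the set of geodesics meeting $\Fc$. The \emph{geometric map} $F\geo$ applies $T_i$ to a geodesic that leaves $\Fc$ through side $i$. It preserves the M\"obius-invariant measure $\mathrm d\nu=|\mathrm du||\mathrm dw|/|u-w|^2$.

\begin{thm}\label{thm attractor}
For every admissible $\A$ there are non-decreasing step functions $a,b:\Sb\to\Sb$, given by~\eqref{ab} and having at most $2g(8g-4)$ steps each, such that
\[
\Omega_\A=\{(u,w):u\in[a(w),b(w)]\}
\]
has the following properties.
\begin{enumerate}[(i)]
\item $F_\A(\Omega_\A)=\Omega_\A$. Modulo null sets, $F_\A|_{\Omega_\A}$ is bijective, is the natural extension of $(f_\A,\mu_\A)$, and is conjugate to $F\geo$ by a map that acts piecewise by finitely many elements of $\G$.
\item The distance in $\Sb\times\Sb$ from $F_\A^m(u,w)$ to $\Omega_\A$ tends to $0$ for all $u\neq w$. If $w$ is outside the countable set $\G\{P_1,Q_1,\dots,P_n,Q_n\}$, then $F_\A^m(u,w)\in\Omega_\A$ for all large $m$.
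\item The invariant measure is
\[
\mathrm d\mu_\A=\frac1{\Per(\Fc)}\,\frac{|a(w)-b(w)|}{|w-a(w)|\,|w-b(w)|}\,|\mathrm dw|.
\]
\end{enumerate}
\end{thm}

We next ask which hypotheses~\eqref{main formula} really needs. Let $\G$ be any cocompact Fuchsian group, possibly with torsion, and let $\Fc$ be any compact convex fundamental polygon, with $0$ in its interior. Its sides are the nondegenerate segments $\Fc\cap\gamma\Fc$, and $T_i\in\G$ is defined by requiring $T_i^{-1}\Fc$ to be the tile across side $i$. Let $\|\gamma\|$ denote word length in the $T_i$. The geodesic containing side $i$ bounds an open half-plane $H_i$ disjoint from $\Fc$. Let $J_i$ be the arc at infinity of $H_i$, taken half-open in the form $[\,\cdot\,,\cdot\,)$. For a canonical polygon, $J_i=[P_i,Q_{i+1})$.

A \emph{boundary map} is a map $f(x)=T_{i(x)}x$, where $i(x)$ is constant on each of finitely many arcs $[\,\cdot\,,\cdot\,)$ that partition $\Sb$. Put
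\[
\gamma_m(x)=T_{i(f^{m-1}x)}\cdots T_{i(x)},\qquad N_f=\{x:x\notin J_{i(x)}\}.
\]
We call $f$ \emph{admissible} if $N_f=\varnothing$. For $f_\A$ this agrees with the previous definition. We call $f$ \emph{geodesic} if, for every $x$, we have $\|\gamma_m(x)\|=m$ for all $m$ and $\gamma_m(x)^{-1}0\to x$.

\begin{thm}\label{thm general}
There is a number $h(\Fc)>0$, depending only on $\G$ and $\Fc$, with the following properties.
\begin{enumerate}[(i)]
\item For every boundary map $f$ and every acip $\mu$ of $f$,
\[
h_\mu(f)=h(\Fc)\cdot\lim_{m\to\infty}\frac1m\int\|\gamma_m\|\dd\mu\ \le\ h(\Fc).
\]
\item Every geodesic boundary map has an acip, and each of its acips has entropy $h(\Fc)$.
\item $h(\Fc)\ge\pi\,\Area(\Fc)/\Per(\Fc)$, with equality if and only if $\Fc$ satisfies the extension condition.
\item Under the extension condition, admissible maps are geodesic, and for all $f$ and $\mu$ as in \textup{(i)},
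\[
h_\mu(f)=\bigl(1-2\mu(N_f)\bigr)\,\pi\cdot\frac{\Area(\Fc)}{\Per(\Fc)}.
\]
\end{enumerate}
\end{thm}

In particular, the area--perimeter formula holds for the original maps of Bowen and Series~\cite{BS79} in every cocompact signature, and for all their admissible deformations. Such deformations are studied for triangle groups in~\cite{SY}. We do not claim uniqueness of the acip in this generality, nor that every polygon without the extension condition carries a geodesic map; see~\cite{Los} for constructions in that direction.

Finally, we obtain the exact range of validity of~\eqref{main formula} and extend the flexibility theorem of~\cite{AKU1}. Let
\[
H(g)=\frac{\pi^2(4g-4)}{(8g-4)\cosh^{-1}\!\big(1+2\cos\frac{\pi}{4g-2}\big)}.
\]

\begin{cor}\label{cor}
Let $g\ge2$.
\begin{enumerate}[(i)]
\item If $\Fc$ is canonical and $\A$ is not admissible, then every acip of $f_\A$ has entropy strictly less than $\pi\,\Area(\Fc)/\Per(\Fc)$.
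\item Choose an admissible $\A$ for each canonical polygon, in any way. As the polygon ranges over Teichm\"uller space, $h_{\mu_\A}(f_\A)$ takes exactly the values in $(0,H(g)]$. The measure $\mu_\A$ is never a measure of maximal entropy.
\item For any closed hyperbolic surface of genus $g$, any fundamental polygon with the extension condition, any boundary map $f$ and any acip $\mu$, we have $h_\mu(f)\le H(g)$.
\end{enumerate}
\end{cor}

The paper is organized as follows. Section~\ref{sec entropy} proves Theorem~\ref{thm entropy} by exhibiting every $F_\A$ as a lift of $F\geo$ to a set that does not depend on $\A$. The resulting conjugacy generalizes the map from ``bulges'' to ``corners'' in~\cite{AF91,AK19,A20}. Section~\ref{sec attractor} proves Theorem~\ref{thm attractor} using an auxiliary piecewise M\"obius map that runs backward in time. Section~\ref{sec general} proves Theorem~\ref{thm general}, and Section~\ref{sec flex} proves Corollary~\ref{cor}.

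\section{Proof of Theorem~\ref{thm entropy}}\label{sec entropy}

Under the extension condition, the union of the boundaries of the tiles is a locally finite union of complete geodesics, which we call \emph{walls}. Each wall divides $\Sb$ into two arcs of the form $[\,\cdot\,,\cdot\,)$. Thus every point of $\Sb$ belongs to exactly one side of each wall, and this convention is $\G$-invariant.

The word distance between two tiles is the number of walls separating them. Indeed, a chain of adjacent tiles crosses one wall at each step, while a geodesic segment in general position crosses only the separating walls, once each. (On shortest words, compare~\cite{BiS87}.)

The \emph{path} of $x$ under a boundary map is the chain of adjacent tiles $\gamma_m(x)^{-1}\Fc$, $m\ge0$.

\begin{lem}\label{lem path}
Suppose that $\Fc$ satisfies the extension condition and $f$ is admissible. Then each step of the path of $x$ crosses a wall into the side containing $x$, and $f$ is geodesic.
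\end{lem}

\begin{proof}
The first assertion restates $f^mx\in J_{i(f^mx)}$. It implies that no wall is crossed twice, so $\|\gamma_m(x)\|=m$. The $m$th wall crossed bounds a half-plane that omits $0$, contains $\gamma_m(x)^{-1}0$, and has $x$ in its closure. By local finiteness the Euclidean diameters of these half-planes tend to $0$.
\end{proof}

In the rest of this section and in the next, $\Fc$ is canonical. Call $z=(u,w)$ \emph{generic} if neither $u$ nor $w$ is an endpoint of a wall, and $uw$ contains no vertex and is not the axis of an element of $\G$. Generic pairs form a $\G$-invariant set of full measure on which $\G$ acts freely. So for a fixed generic $z$ we may identify the tile $\gamma^{-1}\Fc$ with the pair $\gamma z$. In this section all sets of pairs are understood to contain only generic pairs.

A tile is \emph{between} $u$ and $w$ if no wall separates it from both $u$ and $w$. Let $D$ be the set of $(u,w)$ such that $\Fc$ is between $u$ and $w$. Clearly $\Omega\geo\subset D$. Define
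\[
R_i^+=[P_{i-1},P_i]\times[Q_i,Q_{i+1}],\qquad R_i^-=[Q_i,Q_{i+1}]\times[P_{i-1},P_i].
\]
The two walls through $V_i$ divide $\D$ into four quadrants. The set $R_i^+\cup R_i^-$ consists of the geodesics that join the two quadrants adjacent to the quadrant of $\Fc$. The $2n$ rectangles are pairwise disjoint, and no $J_k$ contains both coordinates of a point in one of them.

Let $R$ be the union of the rectangles and put $C=D\setminus R$. Let $U_i^{-1}\Fc$ be the tile opposite to $\Fc$ at $V_i$, and set $\iota z=U_iz$ for $z\in R_i^\pm$. By the description in terms of quadrants, $\iota$ is an involution of $R$.

\begin{lem}\label{lem D}
A generic pair $(u,w)$ lies in $D$ if and only if no $J_k$ contains both $u$ and $w$. We have $R\subset D$ and $C\subset\Omega\geo$. For $z\in R$, exactly one of $z$ and $\iota z$ lies in $\Omega\geo$.
\end{lem}

\begin{proof}
Suppose that no $J_k$ contains both $u$ and $w$, and that $uw$ misses $\Fc$. The half-planes $H_k$ then cover $uw$, and each meets it in an open ray or not at all. By connectedness, a ray toward $u$ overlaps a ray toward $w$. Two distinct half-planes $H_k$ meet only if their indices are consecutive. Hence
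\begin{equation}\label{miss}
(u,w)\in R_k^+\cup R_k^-\quad\text{and}\quad uw\text{ meets }H_{k-1}\cap H_k\qquad\text{for some }k.
\end{equation}

Now let $z\in R_i^\pm$. This geodesic passes through exactly one of two quadrants at $V_i$: that of $\Fc$, or the opposite quadrant $H_{i-1}\cap H_i$. In the second case it misses $\Fc$. In the first case it meets $\Fc$, by~\eqref{miss} and the disjointness of the rectangles. The same reasoning applies to the opposite tile, so $z$ meets exactly one of the two tiles. The only walls separating these tiles are the two through $V_i$, and both separate $u$ from $w$. Therefore both tiles are between $u$ and $w$, and $R\subset D$. The remaining assertions follow from~\eqref{miss}.
\end{proof}

Define $\Pi:D\to\Omega\geo$ by $\Pi z=z$ on $\Omega\geo$ and $\Pi z=\iota z$ elsewhere. The fibers of $\Pi$ are the singletons in $C$ and the sets $\{z,\iota z\}$ in $R$.

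\begin{lem}\label{lem lift}
If $z=(u,w)\in D$ and $w\in J_i$, then $T_iz\in D$ and $\Pi(T_iz)=F\geo(\Pi z)$.
\end{lem}

\begin{proof}
The tiles $\Fc$ and $T_i^{-1}\Fc$ are separated by a single wall, and $w$ is on the same side of it as $T_i^{-1}\Fc$. So $T_i^{-1}\Fc$ is also between $u$ and $w$.

Give $\Fc$ \emph{level} $0$, and let the level increase by $1$ whenever a wall is crossed toward $w$. This is well defined, since the level of a tile is a signed count of the walls separating it from $\Fc$. The successive tiles met by $uw$ have consecutive levels, so there is exactly one of them on each level. Two tiles exchanged by $\iota$ have the same level, since passing from one to the other crosses one wall toward $w$ and one away from $w$. Hence $\Pi z$ and $\Pi(T_iz)$ correspond to the tiles of levels $0$ and $1$ met by $uw$.
\end{proof}

We recall from~\cite[Section~2]{AKU1} that $\nu(\Omega\geo)=\Per(\Fc)$, and that the geodesic flow on $S$ is a special flow over the invertible map $F\geo$ with mean return time $\pi\,\Area(\Fc)/\Per(\Fc)$. The flow is ergodic with entropy $1$. So $F\geo$ is ergodic and, by Abramov's formula, its entropy equals this mean return time.

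\begin{prop}\label{prop conj}
Let $f$ be any admissible boundary map for a canonical polygon. Put $F(u,w)=(T_{i(w)}u,T_{i(w)}w)$ and $\Omega^*=\bigcap_{m\ge0}F^m(D)$. Modulo null sets, $\Pi:\Omega^*\to\Omega\geo$ is a $\nu$-preserving bijection conjugating $F$ to $F\geo$. The projection $\mu$ of $\nu|_{\Omega^*}/\Per(\Fc)$ to the second coordinate is the only acip of $f$. It is ergodic and equivalent to Lebesgue measure, and $F|_{\Omega^*}$ is its natural extension.
\end{prop}

\begin{proof}
By Lemma~\ref{lem lift}, $F(D)\subset D$ and $\Pi F=F\geo\Pi$. Thus for $z\in\Omega\geo$,
\[
\Omega^*\cap\Pi^{-1}z=\bigcap_{m\ge0}F^m\big(\Pi^{-1}F\geo^{-m}z\big).
\]
This is a decreasing intersection of nonempty finite sets, so it is nonempty. It is a single point as soon as $F\geo^{-m}z\in C$ for some $m\ge 0$. In particular $C\subset\Omega^*$. By Lemma~\ref{lem D},
\begin{equation}\label{core}
[Q_{j+2},P_{j-2}]\times[P_j,P_{j+1}]\subset C\qquad\text{for all }j.
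\end{equation}
So $\nu(C)>0$, and by ergodicity almost every fiber of $\Pi$ contains exactly one point of $\Omega^*$. As $\Pi$ acts piecewise by elements of $\G$, its restriction to $\Omega^*$ preserves $\nu$. Since $F(\Omega^*)\subset\Omega^*$, this gives the conjugacy.

It follows that $\mu$ is an ergodic acip. Its density is bounded below by~\eqref{core}. Any other acip is therefore absolutely continuous with respect to the ergodic measure $\mu$, and so equals $\mu$.

Finally, the second coordinates of the backward orbit of $(u,w)$ in $\Omega^*$ determine a chain of tiles of levels $-1,-2,\dots$. Each of them touches the tile of the same level met by $uw$, so the chain converges to $u$. Hence these coordinates determine $(u,w)$, and $F|_{\Omega^*}$ is the natural extension.
\end{proof}

A map and its natural extension have the same entropy, and $\Area(\Fc)=\pi(4g-4)$. Applying Proposition~\ref{prop conj} to $f_\A$ proves Theorem~\ref{thm entropy}.

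\section{Proof of Theorem~\ref{thm attractor}}\label{sec attractor}

Fix an admissible $\A$. We must decide which point of each two-point fiber of $\Pi$ belongs to $\Omega^*$. We use the following fact (\cite[Theorem~3.4]{AF91}, \cite[Proposition~2.2]{KU17}):
\begin{equation}\label{table}
\begin{array}{c|cccccc}
x&P_{i-1}&P_i&Q_i&P_{i+1}&Q_{i+1}&Q_{i+2}\\ \hline
T_ix&P_{\sigma(i)+1}&Q_{\sigma(i)+1}&Q_{\sigma(i)+2}&P_{\sigma(i)-1}&P_{\sigma(i)}&Q_{\sigma(i)}
\end{array}
\end{equation}
Put
\[
I_j=[P_j,Q_j),\qquad K_j=[Q_{j+1},P_{j-1}],\qquad E_j=K_j\times I_j.
\]
A generic $z\in E_j$ lies in $D$. Write $z^+=T_jz$ and $z^-=T_{j-1}z$. These correspond to two tiles that are opposite at $V_j$. By~\eqref{table}, on generic pairs
\[
T_jE_j=R^+_{\sigma(j)+1},\qquad T_{j-1}E_j=R^-_{\sigma(j-1)}.
\]
Hence every two-point fiber of $\Pi$ has the form $\{z^+,z^-\}$ for a unique $z\in\bigcup_jE_j$.

Define $l(j)=\sigma(j+1)+1$ and $r(j)=\sigma(j-2)$. By~\eqref{table}:
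\begin{itemize}
\item $T_{j+1}$ maps $I_j$ onto a proper initial subarc of $I_{l(j)}$, and it maps the initial subarc $[Q_{j+1},Q_{j+2}]$ of $K_j$ onto $K_{l(j)}$;
\item $T_{j-2}$ maps $I_j$ onto a proper terminal subarc of $I_{r(j)}$, and it maps the terminal subarc $[P_{j-2},P_{j-1}]$ of $K_j$ onto $K_{r(j)}$.
\end{itemize}
So we can define a self-map $\psi$ of $I=\bigcup_jI_j$ by
\[
\psi(w)=\begin{cases}T_{j+1}w&\text{if }w\in[P_j,A_j)\quad(\text{letter }l),\\ T_{j-2}w&\text{if }w\in[A_j,Q_j)\quad(\text{letter }r).\end{cases}
\]
The \emph{itinerary} of $w$ is the sequence of letters of $w,\psi w,\psi^2w,\dots$. Suppose that $w\in I_j$ and $\psi^mw\in I_{j_m}$, and let $\eta_m\in\G$ be the product of the $m$ generators applied. Put $K^m(w)=\eta_m^{-1}K_{j_m}$. These are nested closed subarcs of $K_j$.

The next lemma is where the particular pairing $\sigma$ matters. The arithmetic of indices in its proof is the same as in the proof of the cycle property in~\cite[Section~3]{KU17}.

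\begin{lem}\label{lem itin}
\begin{enumerate}[(a)]
\item Every itinerary is constant from its $(2g-1)$st letter on, and at most $2g$ itineraries occur on each $I_j$.
\item $\bigcap_{m}\psi^m(I)\subset\{P_1,\dots,P_n\}$.
\item The arcs $K^m(w)$ shrink to a point $\theta(w)$, which is an endpoint of a wall. The function $\theta:I_j\to K_j$ is non-decreasing and is constant on each of at most $2g$ arcs $[\,\cdot\,,\cdot\,)$ that partition $I_j$.
\end{enumerate}
\end{lem}

\begin{proof}
For odd $j$ we have $l(j)=2-j$ and $r(j)=4g+2-j$. For even $j$ we have $l(j)=4g-j$ and $r(j)=4-j$. Thus $l$ and $r$ are involutions preserving each residue class modulo $4$, and $r(l(j))=j+4g$. Since $\gcd(4g,n)=4$, this translation is transitive on each class, and each class has $2g-1$ elements.

On one class, draw the edges $\{j,l(j)\}$ and $\{j,r(j)\}$, allowing loops. The graph is connected, and each vertex lies on one edge of each type. Each involution has a fixed point because $2g-1$ is odd. So the graph is a path on $2g-1$ vertices with a loop at each end.

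The element $M_j=T_{l(j)+1}T_{j+1}$ fixes $P_j$ and $Q_{j+1}$, and it maps $I_j$ onto a proper subarc of itself. It is therefore hyperbolic, with attracting point $P_j$ and repelling point $Q_{j+1}$. The points of $I_j$ whose itinerary begins with $ll$ form an initial subarc, which $\psi^2=M_j$ maps into itself. Hence $ll$ is followed by $l$ forever. If $l(j)=j$, the same argument with $T_{j+1}$ in place of $M_j$ shows that a single letter $l$ at $j$ is followed by $l$ forever. The same statements hold for $r$, using $M'_j=T_{r(j)-2}T_{j-2}$, which has attracting point $Q_j$ and repelling point $P_{j-1}$.

Consequently an itinerary alternates for a while and then stays constant, and it is constant at the latest from the letter that traverses a loop. If $j$ is the $p$th vertex of its path, the two alternating words starting at $j$ traverse a loop at their $p$th and $(2g-p)$th letters respectively. An itinerary is determined by its longest alternating prefix, so there are at most $p+(2g-p)$ of them. This proves (a).

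By (a), a point of $I_j\cap\bigcap_m\psi^m(I)$ lies in $M_j^kI_j$ or in $(M'_j)^kI_j$ for arbitrarily large $k$. The first arcs decrease to $\{P_j\}$, and the second decrease to the empty set. This proves (b).

The arcs $M_j^{-k}K_j$ shrink to $Q_{j+1}$, and the arcs $(M_j')^{-k}K_j$ shrink to $P_{j-1}$. Together with (a), this gives the first assertion of (c). The points of $I_j$ with a given itinerary are determined by $2g-1$ letters, so they form an arc $[\,\cdot\,,\cdot\,)$. Suppose that $w$ precedes $w'$ in $I_j$ and their itineraries differ. At the first difference, $w$ has the letter $l$ and $w'$ has the letter $r$. Since $[Q_{k+1},Q_{k+2}]$ precedes $[P_{k-2},P_{k-1}]$ in $K_k$ for every $k$, the point $\theta(w)$ precedes $\theta(w')$.
\end{proof}

\begin{lem}\label{lem step}
Let $z=(u,w)\in E_j$ be generic, and let $Y$ be the fiber of $\Pi$ containing $z$.
\begin{enumerate}[(a)]
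\item If $u$ precedes $K^1(w)$ in $K_j$, then $F_\A(Y)=\{z^+\}$. If $u$ follows $K^1(w)$, then $F_\A(Y)=\{z^-\}$.
\item If $u\in K^1(w)$, put $y=\eta_1z\in E_{j_1}$. Then $Y=\{y^+,y^-\}$ and $F_\A(y^\pm)=z^\pm$.
\end{enumerate}
Consequently $z^+\in\Omega^*$ if and only if $u$ precedes $\theta(w)$ in $K_j$, and $z^-\in\Omega^*$ if and only if $u$ follows $\theta(w)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem lift}, $F_\A(Y)\subset\{z^+,z^-\}$. By definition, $F_\A z=z^-$ if $w$ has the letter $l$, and $F_\A z=z^+$ if $w$ has the letter $r$. There are three cases.
\begin{itemize}
\item If $u\in[Q_{j+1},Q_{j+2}]$, then $z\in R^-_{j+1}$, and the tile corresponding to $\iota z$ lies in $H_j$. Since $w\in J_j$, the next tile on its path also lies in $H_j$, so it is not $T_{j-1}^{-1}\Fc$. Hence $F_\A(\iota z)=z^+$.
\item If $u\in[P_{j-2},P_{j-1}]$, then $z\in R^+_{j-1}$, and the tile corresponding to $\iota z$ lies in $H_{j-1}$. In the same way, $F_\A(\iota z)=z^-$.
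\item Otherwise $z\in C$ and $Y=\{z\}$.
\end{itemize}
The arc $K^1(w)$ is $[Q_{j+1},Q_{j+2}]$ for the letter $l$ and $[P_{j-2},P_{j-1}]$ for the letter $r$, so (a) follows.

For (b), note that $T_{j+1}^{-1}=T_{l(j)-1}$ and $T_{j-2}^{-1}=T_{r(j)}$. So $z=y^-$ for the letter $l$, and $z=y^+$ for the letter $r$. The first two cases now give (b).

Since $u$ is not an endpoint of a wall, $u\notin K^m(w)$ for some least $m\ge 1$. Apply (b) $m-1$ times and then (a), recalling that elements of $\G$ preserve orientation. We find that $F_\A^m(D)\cap\{z^+,z^-\}$ is $\{z^+\}$ if $u$ precedes $K^m(w)$, and is $\{z^-\}$ if $u$ follows it. Since $\Omega^*$ meets every fiber of $\Pi$, the last assertion follows.
\end{proof}

We can now define the attractor. Put
\begin{equation}\label{ab}
\begin{aligned}
a(w)&=T_k^{-1}\theta(T_kw)&&\text{for }w\in[P_{k-1},P_k),\\
b(w)&=T_{k-1}^{-1}\theta(T_{k-1}w)&&\text{for }w\in[Q_k,Q_{k+1}).
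\end{aligned}
\end{equation}
By~\eqref{table}, $a(w)\in[Q_k,Q_{k+1}]$ in the first line and $b(w)\in[P_{k-1},P_k]$ in the second. By Lemma~\ref{lem itin}(c), $a$ and $b$ are non-decreasing step functions with at most $2gn$ steps each.

Let $w\in[P_{k-1},P_k)\cap[Q_{k'},Q_{k'+1})$. By Lemma~\ref{lem D}, the slice of $D$ at height $w$ is $[Q_k,P_{k'}]$. It consists of an initial arc in $R_k^-$, a nondegenerate middle arc in $C$, and a terminal arc in $R^+_{k'}$. By Lemma~\ref{lem step}, $\Omega^*$ contains exactly the part of the initial arc after $a(w)$ and the part of the terminal arc before $b(w)$. Thus $\Omega^*$ is the set of generic points of $\Omega_\A$.

\begin{proof}[Proof of Theorem~\ref{thm attractor}]
(i) and (iii). Both $\Omega_\A$ and $F_\A(\Omega_\A)$ are finite unions of nondegenerate rectangles of the form $[\,\cdot\,,\cdot\,]\times[\,\cdot\,,\cdot\,)$. A pair $(u,w)$ belongs to such a set if and only if every rectangle $(u-\varepsilon,u+\varepsilon)\times[w,w+\varepsilon)$ meets the set in positive measure. The two sets agree almost everywhere by Proposition~\ref{prop conj}, so they are equal. The rest of (i) is Proposition~\ref{prop conj}; the conjugacy acts by the identity and the $U_i$. Integrating $|u-w|^{-2}$ over $[a(w),b(w)]$ gives (iii).

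(ii) Given $u\ne w$, choose $u'$ with $(u',w)\in\Omega_\A$. By Lemma~\ref{lem path}, $p_m=\gamma_m(w)^{-1}0$ tends to $w$. The derivative of $\gamma_m(w)$ at $x\in\Sb$ has modulus $(1-|p_m|^2)/|x-p_m|^2$, which tends to $0$ uniformly outside any neighborhood of $w$. So $F_\A^m(u,w)$ is asymptotic to $F_\A^m(u',w)\in\Omega_\A$.

Now suppose that $w$ is not an endpoint of a wall. We claim that for every $\gamma\in\G$ there are $m,m'$ with
\begin{equation}\label{merge}
\gamma_m(w)=\gamma_{m'}(\gamma w)\,\gamma .
\end{equation}
Choose $v$ so that $z=(v,w)$ is generic. Only finitely many walls separate $\Fc$ from both $v$ and $w$. The path of $w$ converges to $w$, so it crosses each of these walls, and it never crosses a wall away from $w$. Thus the orbit of $z$ enters $D$, and the same holds for $\gamma z$. The images of the two orbits under $\Pi$ lie on a single $F\geo$-orbit. After a shift of time, the two orbits therefore lie in the same fiber of $\Pi$ at every moment.

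If they never coincide, these fibers have the form $\{z_k^+,z_k^-\}$ with $z_k=(u_k,w_k)$, and $F_\A$ is injective on each of them. The point $z_{k+1}$ lies in the $k$th fiber. So case (b) of Lemma~\ref{lem step} applies to it, and $w_k=\psi(w_{k+1})$ for all $k\ge0$. By Lemma~\ref{lem itin}(b), $w_0$ is some $P_j$. This contradicts $w_0\in\G w$. So the orbits coincide eventually, and~\eqref{merge} follows because $\G$ acts freely on generic pairs.

Next, every pair $(u,w)$ lies in a $\G$-translate of $\Omega_\A$. For generic pairs this holds because $\Omega^*$ meets every fiber of $\Pi$. The translates form a locally finite family, since $\Omega_\A$ is bounded away from the diagonal. Approximate $(u,w)$ by generic pairs whose second coordinates decrease to $w$, and pass to a subsequence lying in one translate. By the shape of the rectangles, that translate contains $(u,w)$.

Finally, choose $\gamma$ with $\gamma(u,w)\in\Omega_\A$. By~\eqref{merge} and (i),
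\[
F_\A^m(u,w)=F_\A^{m'}\big(\gamma(u,w)\big)\in\Omega_\A .\qedhere
\]
\end{proof}

\begin{remark}
The exceptional set in Theorem~\ref{thm attractor}(ii) cannot be omitted. If $A_i\neq P_i$ for all $i$, then each $P_j$ has itinerary $lll\cdots$, so $b(Q_k)=P_{k-1}$ for all $k$. By~\eqref{table}, the set $\bigcup_k(P_{k-1},P_k)\times\{Q_k\}$ is then forward invariant and disjoint from $\Omega_\A$.

The bound $2g$ in Lemma~\ref{lem itin} is attained. Take $A_j$ in the interior of $I_j$ and follow the two alternating walks from $j$. At each new vertex $k$, place $A_k$ in the interior of the image of those points of $I_j$ whose itinerary has followed the walk so far.
\end{remark}

\section{Proof of Theorem~\ref{thm general}}\label{sec general}

Now $\G$ is any cocompact Fuchsian group and $\Fc$ is any compact convex fundamental polygon. Let $d$ be the hyperbolic distance, and let $\delta(p,q)$ be the word distance between tiles containing $p$ and $q$. For points on the boundary of a tile, $\delta$ is defined up to a bounded error. By cocompactness, $c^{-1}d-c\le\delta\le cd+c$ for some $c>0$.

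For a unit-speed geodesic $v$, put $\alpha_t(v)=\delta(v(0),v(t))$. This is a subadditive cocycle over the geodesic flow on $\G\backslash T^1\D$, which is ergodic for the normalized Liouville measure $\omega$. By Kingman's theorem,
\[
\frac{\alpha_t}{t}\longrightarrow\ell:=\inf_{s>0}\frac1s\int\alpha_s\dd\omega>0\qquad\text{almost everywhere.}
\]
We set $h(\Fc)=1/\ell$. Let $\xi_x$ be the unit-speed ray from $0$ to $x\in\Sb$. Rays with the same endpoint stay a bounded distance apart, so
\begin{equation}\label{drift}
\delta(0,\xi_x(t))=\ell t+o(t)\qquad\text{for Lebesgue-almost every }x.
\end{equation}

The next lemma is Rokhlin's formula (compare~\cite{L81}). We include a proof because our maps need not be expanding.

\begin{lem}\label{lem rokhlin}
Let $\mu$ be an acip of a boundary map $f$, and let $\chi=\lim_m\frac1m\log|(f^m)'|$. Then $\chi\ge0$ holds $\mu$-almost everywhere, and $h_\mu(f)=\int\chi\dd\mu$.
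\end{lem}

\begin{proof}
Cut $\Sb$ open to an interval, and choose a finite partition $\Pc$ into intervals on which $f$ is smooth and increasing. Let $\rho$ be the density of $\mu$ and let $\mathcal B$ be the Borel $\sigma$-algebra. The conditional information of $\Pc$ given $f^{-1}\mathcal B$ is
\[
\log|f'|+\log\rho\circ f-\log\rho,
\]
so this function is nonnegative and integrable. Since $\frac1m(\log\rho\circ f^m-\log\rho)\to0$ in measure, its Birkhoff averages converge to $\chi$. Therefore $\chi\geq0$ and
\[
\int\chi\dd\mu=H_\mu(\Pc\mid f^{-1}\mathcal B)\le h_\mu(f).
\]

The atoms of $\bigvee_{m\ge0}f^{-m}\Pc$ are points or intervals. The union $W$ of the countably many nondegenerate atoms is forward invariant, hence invariant modulo $\mu$. Both sides of the desired formula are affine in $\mu$, so we may assume that $\mu(W)$ is $0$ or $1$.

If $\mu(W)=0$, then $\Pc$ is a one-sided generator and the last inequality is an equality. Suppose that $\mu(W)=1$. By recurrence, each atom of positive measure is mapped into itself by some iterate of $f$, and this iterate is increasing on the atom. A recurrent point of an increasing interval map is fixed. So almost every point is periodic, $h_\mu(f)=0$, and equality holds again.
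\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm general}]
(i) Fix a $\mu$-typical $x$, and write $\chi=\chi(x)$ and $p_m=\gamma_m(x)^{-1}0$. We first show that
\begin{equation}\label{track}
d\big(p_m,\xi_x(\chi m)\big)=o(m).
\end{equation}
This is an elementary case of sublinear tracking (compare~\cite{Ka89}). Pass to the upper half-plane, sending $x$ to $\infty$ and $0$ to $\mathrm i$. Then $\xi_x(t)=\mathrm ie^t$ and
\[
\operatorname{Im}p_m=|(f^m)'(x)|=e^{\chi m+o(m)},
\]
where the derivative is still taken on $\Sb$. The distances $d(p_m,p_{m+1})$ are bounded, so $|p_{m+1}-p_m|=O(\operatorname{Im}p_m)$. Summing and using $\chi\ge0$, we get $|p_m|\le e^{\chi m+o(m)}$. Hence
\[
\cosh d(p_m,\mathrm ie^{\chi m})=1+\frac{|p_m-\mathrm ie^{\chi m}|^2}{2e^{\chi m}\operatorname{Im}p_m}\le e^{o(m)},
\]
which is~\eqref{track}.

Since $\mu$ is absolutely continuous, \eqref{drift} applies to $x$. With~\eqref{track} it gives
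\[
\|\gamma_m(x)\|=\delta(0,p_m)=\ell\chi(x)m+o(m).
\]
Now (i) follows from bounded convergence and Lemma~\ref{lem rokhlin}.

\smallskip
(ii) By (i), only existence remains to be proved. We use the Morse lemma~\cite[Theorem~III.H.1.7]{BH}: a quasi-geodesic in $\D$ is within bounded Hausdorff distance of the geodesic with the same endpoints, with a bound depending only on the quasi-geodesic constants. As $f$ is geodesic, there is $L$ such that all the points $\gamma_m(w)^{-1}0$ lie within $L$ of $\xi_w$, for every $w$.

Let $D_s$ be the set of geodesics passing within distance $s$ of $0$, so that $0<\nu(D_s)<\infty$. Let $F(u,w)=(T_{i(w)}u,T_{i(w)}w)$. If $(u,w)\in D_1$, then $\xi_w$ stays within distance $1$ of $uw$. Hence $F^m(D_1)\subset D_{L+1}$ for all $m$.

We claim that $F^m|_{D_1}$ is at most $\kappa$-to-one, with $\kappa$ independent of $m$. A preimage of $z\in D_{L+1}$ has the form $\gamma^{-1}z$, where $\|\gamma\|=m$ and $\gamma0$ is within distance $1$ of $z$. Let $o$ be the projection of $0$ to $z$. Take two such elements $\gamma,\gamma'$ for which $\gamma0$ and $\gamma'0$ project to the same side of $o$, with the first projection closer to $o$. By the Morse lemma, some prefix $\beta$ of a shortest word for $\gamma'$ has $\beta0$ at bounded distance from $\gamma0$. Then $\|\beta\|=m-O(1)$, so $\beta0$ is also at bounded distance from $\gamma'0$. Thus $d(\gamma0,\gamma'0)$ is bounded, and the claim follows from the discreteness of $\G$.

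Consequently $F^m_*(\nu|_{D_1})\le\kappa\,\nu|_{D_{L+1}}$ for all $m$. The densities of the Ces\`aro averages of these measures have a weak-$*$ limit point in $L^\infty(D_{L+1},\nu)$. It defines an $F$-invariant measure of mass $\nu(D_1)$, whose normalized projection to the second coordinate is an acip of $f$.

\smallskip
(iii) Let $c_t(v)$ be the number of sides of tiles crossed by $v([0,t])$. Then $\alpha_t\le c_t$ almost everywhere. The Liouville volume of $T^1\Fc$ is $2\pi\,\Area(\Fc)$. The outward flux through a boundary segment is its length times $\int_0^\pi\sin\varphi\dd\varphi=2$. Therefore
\[
\frac1t\int c_t\dd\omega=\frac{\Per(\Fc)}{\pi\,\Area(\Fc)},
\]
which gives the inequality. Under the extension condition, $\alpha_t$ and $c_t$ both count the walls separating $v(0)$ from $v(t)$, so equality holds.

If the extension condition fails, there are a vertex $V$ of the tiling and an edge ending at $V$ whose continuation beyond $V$ is not an edge. Rotate a line through $V$ past this edge. The difference between the numbers of edges at $V$ on the two sides of the line changes by $2$. So some line through $V$, containing no edge at $V$, has $k$ edges on one side and $k'>k$ on the other.

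Take a short segment of this line centered at $V$, of length $t$, and push it slightly toward the second side. It crosses $k'$ edges, while the tiles containing its endpoints are at word distance at most $k$. The same is true of all nearby segments, so $\alpha_t<c_t$ on a set of positive measure. Then
\[
\ell\le\frac1t\int\alpha_t\dd\omega<\frac1t\int c_t\dd\omega,
\]
and the inequality in (iii) is strict.

\smallskip
(iv) The first assertion is Lemma~\ref{lem path}. Put $\varepsilon=1-2\cdot\mathbf 1_{N_f}$. Then $\varepsilon(f^kx)$ is $+1$ or $-1$ according to whether the corresponding step of the path of $x$ crosses a wall toward $x$ or away from $x$. Successive crossings of the same wall cancel, so
\[
\sum_{k<m}\varepsilon(f^kx)=\|\gamma_m(x)\|-2b_m(x),
\]
where $b_m(x)$ is the number of walls separating $p_m$ from both $0$ and $x$. Each such wall separates $p_m$ from the entire ray $\xi_x$. So~\eqref{track} gives $b_m(x)=o(m)$ for $\mu$-almost every $x$. Dividing by $m$ and integrating, we obtain
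\[
\lim_{m\to\infty}\frac1m\int\|\gamma_m\|\dd\mu=1-2\mu(N_f).
\]
The formula now follows from (i) and (iii).
\end{proof}

\begin{remark}
Geodesic maps exist in both cases of (iii). Move one $\G$-orbit of vertices of the canonical tiling slightly off the walls. The new polygon is convex and has the same generators, so each admissible $f_\A$ is a geodesic boundary map for it. The new polygon does not satisfy the extension condition, and~\eqref{main formula} is false for it.
\end{remark}

\section{Flexibility and topological entropy}\label{sec flex}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Let $\mu$ be an acip of $f=f_\A$ with entropy at least $\pi\,\Area(\Fc)/\Per(\Fc)$. By Theorem~\ref{thm general}(iv), $\mu(N_f)=0$. Replace $f$ on $N_f$ by the Bowen--Series map. The result is an admissible boundary map that still preserves $\mu$. By Proposition~\ref{prop conj}, $\mu$ is equivalent to Lebesgue measure.

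Since $N_f$ is a finite union of half-open arcs, it must be empty. So $[A_i,A_{i+1})\subset J_i$ for all $i$. This forces $A_i\in J_i\cap\overline{J_{i-1}}=[P_i,Q_i]$, and $\A$ is admissible.

(ii) By~\cite[Theorems~1 and~2]{AKU1}, the right-hand side of~\eqref{main formula} takes exactly the values in $(0,H(g)]$ on Teichm\"uller space, with the maximum at the regular polygon. By Theorem~\ref{thm entropy}, the entropy does not depend on the admissible parameter chosen. For every admissible $\A$,
\[
h_{\mathrm{top}}(f_\A)=\log\Big(4g-3+\sqrt{(4g-3)^2-1}\Big)
\]
by~\cite[Theorem~1]{AKU2}, and this number exceeds $H(g)$ by~\cite[Section~4]{AKU1}.

(iii) Suppose that the polygon has $2e$ sides and $k$ cycles of vertices. At least two walls pass through each vertex, so $2e\ge4k$. Euler's formula $k-e+1=2-2g$ then gives $2e\le8g-4$.

Among hyperbolic $n$-gons of a given area, the regular one has the least perimeter~\cite{Be84}. By approximation, this lower bound also applies to convex polygons with fewer than $n$ sides. So the perimeter of our polygon is at least that of the regular canonical polygon, which has the same area. Theorem~\ref{thm general}(iv) completes the proof.
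\end{proof}

\end{document}
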